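# On the computational complexity of algebraic numbers: the Hartmanis–Stearns problem for transducers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study real numbers $0.g(1)g(2)g(3)\cdots$, where the word $g(n)$ is computed by a machine from the digits of $n$. We prove that such a number is rational or transcendental when $g$ is polyregular and the total output grows at least like a power of $n$. Under a regularity condition on the output length, the input may first be processed by a deterministic pushdown transducer, or by an on-line Turing machine with sublinear space. These results contain the known theorems on finite automata, morphisms with exponential growth and pushdown automata, as well as the transcendence of Champernowne's number. Unlike those theorems on machines, they apply to expansions without long repetitions, including normal ones.

## 1. Introduction

Consider the two expansions
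$$\sqrt2=1.414\,213\,562\,373\,095\,048\cdots,\qquad \mathcal C=0.1\,2\,3\,4\,5\,6\,7\,8\,9\,10\,11\,12\,13\cdots.$$
The second is normal [8], and the first is believed to be. Yet the digits of $\mathcal C$ are obtained by mere counting, and nothing comparable is known for $\sqrt2$. Hartmanis and Stearns [11] gave this contrast a precise form.

**Problem HS.** *Can a multitape Turing machine print the first $N$ digits of some algebraic irrational number in $O(N)$ steps?*

The problem is open. Following Cobham [9], one seeks a negative answer for restricted classes of machines. Adamczewski and Bugeaud [1] treated finite automata, and Adamczewski, Cassaigne and Le Gonidec [3] extended their theorem in two directions.

**Theorem ACL.** *If the base-$b$ expansion of a real number is generated by a morphism with exponential growth, or by a deterministic pushdown automaton, then the number is rational or transcendental.*

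The proofs find long repetitions near the beginning of the expansion and apply the criterion of [2]. This method misses $\mathcal C$, one of the simplest numbers computable in linear time, because its expansion has no such repetitions [15]. That number was handled long before, by a different argument [13].

**Theorem M (Mahler).** *The number $\mathcal C$ is transcendental, as is its analogue in every base.*

Mahler's rational approximations come from the fact that consecutive blocks of digits are consecutive values of a polynomial. This property is lost if, for instance, each integer is written backwards.

We show that these theorems are cases of two statements about much larger classes of machines. Fix integers $k,b\ge2$. Let $g$ map the base-$k$ expansion of each $n\ge1$ to a possibly empty word $g(n)$ on $\{0,\dots,b-1\}$. Put
$$\xi_g=0.g(1)g(2)g(3)\cdots\quad\text{(in base $b$)},\qquad \Lambda(x)=\sum_{1\le n<x}|g(n)|.$$

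Our first result concerns *polyregular functions* [6, 7], the functions computed by two-way finite transducers with nested pebbles. They can filter, reverse, duplicate and sort parts of their input, and the class is closed under composition.

**Theorem 1.1.** *Let $g$ be polyregular, and assume that*
$$\limsup_{x\to\infty}\frac{\log\Lambda(x)}{\log x}>0.\tag{1.1}$$
*Then $\xi_g$ is rational or transcendental.*

Condition (1.1) is automatic if no $g(n)$ is empty. One-letter outputs give the theorem on finite automata, and the identity function gives Theorem M. Outputs of length at most one give the first half of Theorem ACL (Section 5.1).

Our second result adds an unbounded memory.

**Theorem 1.2.** *Let $g=G\circ T$, where $G$ is polyregular and $T$ is computed by*

*(i) a deterministic pushdown transducer, or*

*(ii) an on-line Turing machine that uses space $o(t)$ on inputs of length $t$.*

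*Assume that $\Lambda$ is unbounded and that*
$$\liminf_{x\to\infty}\frac{\Lambda(\theta x)}{\Lambda(x)}>1\quad\text{for every }\theta>1.\tag{1.2}$$
*Then $\xi_g$ is rational or transcendental.*

Condition (1.2) holds whenever $|g(n)|\asymp(\log n)^r$ for some $r\ge0$. The second half of Theorem ACL is the case $|g(n)|=1$ of (i). The space bound in (ii) is optimal (Section 6.2).

**Corollary 1.3.** *Let $g$ be polyregular. Suppose that, for some $\varepsilon>0$ and arbitrarily large $x$, it takes at least $x^\varepsilon$ distinct values on the integers $n<x$. Then $\xi_g$ is transcendental.*

*In particular, take a regular language of exponential growth on $\{0,\dots,b-1\}$, and list its words by length and then lexicographically. Their concatenation is the base-$b$ expansion of a transcendental number.*

Thus the following numbers are transcendental:

- the reversed integers, $0.1\,2\cdots9\,01\,11\,21\,31\cdots$;
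- the palindromes, $0.1\,2\cdots9\,11\,22\cdots99\,101\,111\cdots$;
- the Gray code, $0.1\,11\,10\,110\,111\,101\,100\cdots$;
- the Zeckendorf expansions, $0.1\,10\,100\,101\,1000\,1001\cdots$.

We do not solve Problem HS, nor the case of morphisms with polynomial growth. Our Diophantine tool is not new either: it is Lin's criterion [12], which replaces repetitions by linear relations between blocks of digits. The new ingredient is Proposition 4.1, which shows that every polyregular function creates such relations.

Section 2 defines the machines, and Section 3 recalls the criterion. The main results are proved in Section 4. Section 5 relates them to other models of computation, and Section 6 discusses their scope.

## 2. Polyregular functions, pushdown transducers and on-line machines

Write $\Sigma_k=\{0,\dots,k-1\}$. Let $\mathcal R_k$ be the set of nonempty words on $\Sigma_k$ that do not begin with $0$. We identify $w\in\mathcal R_k$ with the integer $[w]_k$ that it represents, most significant digit first. The reversal of a word $w$ is $\overleftarrow w$.

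For $p\in\mathcal R_k$ and $\ell\ge0$, set
$$W_\ell(p)=\prod_{u\in\Sigma_k^\ell}g(pu),$$
with the factors in lexicographic order of $u$. In the word $g(1)g(2)\cdots$, this block occupies the positions from $\Lambda([p]_kk^\ell)+1$ to $\Lambda(([p]_k+1)k^\ell)$.

### 2.1. Polyregular functions

A pebble transducer [14] is a two-way finite automaton with output that may mark its input with a bounded number of pebbles, placed and lifted in stack order. The functions it computes are called polyregular [6]. Bojańczyk, Kiefer and Lhote [7] proved that they are exactly the string-to-string interpretations in monadic second-order logic. We take this characterization as our definition, expressed with automata rather than formulas.

Fix an integer $r\ge1$ and a finite set $J$ of *tags*. A *point* of a word $w$ is an element of $J\times\{1,\dots,|w|\}^r$. For two points $x,y$, let $w[x,y]$ be the word $w$ with each position annotated by the list of those coordinates of $x$ and $y$ that lie there.

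**Definition 2.1.** A function $G:A^*\to\Sigma_b^*$ is *polyregular* if there are $r$, $J$ and a deterministic finite automaton $\mathcal A$ with the following properties.

- Each word $w$ has a set of *selected* points, totally ordered by a relation $\prec$ and labelled by digits. The word $G(w)$ is the sequence of their labels.
- The tags of $x,y$ and the state reached by $\mathcal A$ on $w[x,y]$ determine whether $x$ and $y$ are selected, their labels, and whether $y\prec x$.

In particular $|G(w)|\le|J|\,|w|^r$. The value on the empty word plays no role.

**Example 2.2.** For $w\mapsto w\overleftarrow w$, take $r=1$ and $J=\{1,2\}$. List the points with tag $1$ from left to right, then those with tag $2$ from right to left. For the concatenation of all prefixes of $w$, take $r=2$ and select the pairs $x_2\le x_1$. Order them lexicographically and label each by the letter at $x_2$.

### 2.2. Pushdown transducers

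A *deterministic pushdown transducer* is a complete deterministic pushdown automaton, as in [3], whose moves may also append a word to an output tape. A move depends on the state and the top stack symbol, and it replaces that symbol by a word. It either reads one input digit or is an $\epsilon$-move. The bottom marker of the stack is never removed. After each digit the machine performs all available $\epsilon$-moves, and we assume that there are finitely many.

Suppose that after reading $w$ the machine has state $q$, stack $X$ (top on the right) and output $o$. We set
$$T(w)=q\,\overleftarrow X\,o.$$
The function $G$ in Theorem 1.2 may therefore use the whole final stack as well as the printed word.

### 2.3. On-line machines

An *on-line Turing machine* is deterministic. It has a one-way input tape with an end marker, finitely many work tapes, and a write-only output tape. We assume that it reads its whole input and halts, and we let $T(w)$ be its output. Space is measured on the work tapes only.

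**Example 2.3.** Write $n$ in binary, forwards if it has more ones than zeros and backwards otherwise. This function falls under Theorem 1.2(i). Writing $n$ in binary, followed by the binary expansion of its sum of digits, falls under Theorem 1.2(ii).

## 3. A combinatorial transcendence criterion

**Definition 3.1.** Let $\gamma=(\gamma_1,\dots,\gamma_h)$ be nonzero integers. Words $w_1,\dots,w_h$ on $\Sigma_b$ *satisfy the relation* $\gamma$ if they have the same length and $\sum_i\gamma_i\,w_i(j)=0$ at every position $j$.

Relations are preserved by concatenation: if $(w_i)$ and $(w_i')$ satisfy $\gamma$, so does $(w_iw_i')$.

The following criterion is due to Lin [12]. The case $\gamma=(1,-1)$ is that of Adamczewski, Bugeaud and Luca [2]. We include the short proof.

**Proposition L.** *Let $\xi=\sum_{j\ge1}a_jb^{-j}$ with $a_j\in\Sigma_b$. Fix $\gamma$ and $C\ge1$. Suppose that for infinitely many $N$ there are integers $s_1,\dots,s_h\in[0,CN]$, with $s_{i+1}\ge s_i+N$, such that the words $a_{s_i+1}\cdots a_{s_i+N}$ satisfy $\gamma$. Then $\xi$ is rational or transcendental.*

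We use Schlickewei's $p$-adic Subspace Theorem (see [5]) in the following form. Let $\mathcal S$ be a finite set of places of $\mathbb Q$ containing $\infty$. For each $\nu\in\mathcal S$, let $L_{1,\nu},\dots,L_{d,\nu}$ be independent linear forms in $d$ variables, with algebraic coefficients. For every $\varepsilon>0$, the nonzero $\mathbf x\in\mathbb Z^d$ with
$$\prod_{\nu\in\mathcal S}\prod_{i=1}^d|L_{i,\nu}(\mathbf x)|_\nu\le\|\mathbf x\|_\infty^{-\varepsilon}$$
lie in finitely many proper subspaces of $\mathbb Q^d$.

*Proof of Proposition L.* Assume that $\xi$ is algebraic. Put $\Gamma=\sum_i|\gamma_i|$ and
$$y=\sum_i\gamma_i\sum_{j\le s_i}a_jb^{s_i-j}\in\mathbb Z.$$
The relation cancels the first $N$ digits after the point, so
$$\Big|\xi\sum_i\gamma_ib^{s_i}-y\Big|\le\Gamma b^{-N}.\tag{3.1}$$

At $\infty$ take the forms $X_1,\dots,X_h,\ \xi\sum_i\gamma_iX_i-Y$. At each prime dividing $b$ take $X_1,\dots,X_h,Y$. For $\mathbf x=(b^{s_1},\dots,b^{s_h},y)$, the double product is at most $\Gamma b^{-N}$, while $\|\mathbf x\|_\infty\le\Gamma b^{CN}$. The Subspace Theorem applies with $\varepsilon=1/(2C)$. It gives a nonzero rational vector $(\mu_1,\dots,\mu_h,\mu)$ such that
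$$\sum_i\mu_ib^{s_i}+\mu y=0$$
for infinitely many $N$.

Since $s_{i+1}-s_i\to\infty$, the equality $\mu=0$ would force every $\mu_i$ to vanish. Hence $\mu\ne0$. Dividing by $b^{s_h}$ and using (3.1), we obtain $\mu_h+\mu\gamma_h\xi=0$ in the limit. Thus $\xi$ is rational. ∎

We will use the criterion in the following form. It is a linear counterpart of the argument with equivalent configurations in [3].

**Proposition 3.2.** *Let $g:\mathcal R_k\to\Sigma_b^*$ be any function with $\Lambda$ unbounded. Let $p_1<\dots<p_h$ be words of $\mathcal R_k$ of the same length. Assume that:*

*(a) for some fixed $\gamma$ and every $u\in\Sigma_k^*$, the words $g(p_1u),\dots,g(p_hu)$ satisfy $\gamma$;*

*(b) $\displaystyle\limsup_{\ell\to\infty}\ |W_\ell(p_h)|\big/\Lambda([p_h]_kk^\ell)>0$.*

*Then $\xi_g$ is rational or transcendental.*

*Proof.* By (a), the blocks $W_\ell(p_i)$ have a common length $N$ and satisfy $\gamma$. They are disjoint, and they start just after the positions $s_i=\Lambda([p_i]_kk^\ell)$. By (b), there is a constant $C\ge1$ such that $s_h\le CN$ for infinitely many $\ell$. Along these $\ell$ we have $N\to\infty$, because $\Lambda$ is unbounded. Proposition L applies. ∎

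## 4. Proof of Theorems 1.1 and 1.2

### 4.1. Linear relations for polyregular functions

The value $G(v\alpha v')$ may determine the factor $\alpha$ completely, so we cannot expect two factors to be interchangeable. We show instead that it depends *linearly* on polynomially many statistics of $\alpha$.

**Proposition 4.1.** *For every polyregular function $G$ there is a constant $K$ with the following property. Let $m\ge2$, and let $(\alpha_p)_{p\in P}$ be a family of words of length at most $m$, with $|P|>m^K$. Then there are distinct indices $p_1,\dots,p_h\in P$ and nonzero integers $\gamma_1,\dots,\gamma_h$ such that, for all words $v,v'$, the words*
$$G(v\alpha_{p_1}v'),\ \dots,\ G(v\alpha_{p_h}v')$$
*satisfy the relation $\gamma$.*

*Proof.* Let $r,J,\mathcal A$ be as in Definition 2.1. Call $\mathbf v=(v,v')$ a *context*. We begin with the usual decomposition of a run of $\mathcal A$ along a factorization.

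*Traces and types.* A *trace* in $\alpha$ is an element of $J\times(\{1,\dots,|\alpha|\}\cup\{*\})^r$. A *completion* of a trace assigns a position of $v$ or of $v'$ to each starred coordinate. Positions are numbered within $v$ and within $v'$, so the set of completions depends only on $\mathbf v$ and on which coordinates are starred. The points of $v\alpha v'$ correspond bijectively to the pairs $(x,x')$, where $x$ is a trace and $x'$ is a completion of it.

For two traces $x,y$ in $\alpha$, the *type* $\tau(x,y)$ consists of:

- their two tags;
- their two sets of starred coordinates;
- the map on the states of $\mathcal A$ induced by $\alpha$, annotated with the unstarred coordinates of $x$ and $y$.

Types belong to a finite set, whose size $D$ depends only on $G$. By reading the three factors in turn, we obtain the following fact.

$(\star)$ *Whether $(x,x')$ and $(y,y')$ are selected, their labels, and their relative order depend only on $\tau(x,y)$, $\mathbf v$, $x'$ and $y'$.*

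*Lengths.* By $(\star)$, the number of completions $x'$ for which $(x,x')$ is selected depends only on $\tau=\tau(x,x)$ and $\mathbf v$. Call it $\lambda_\tau(\mathbf v)$. Then
$$|G(v\alpha v')|=\sum_x\lambda_{\tau(x,x)}(\mathbf v),\tag{4.1}$$
where $x$ runs over the traces in $\alpha$. Define the *shape* of $\alpha$ to be the vector
$$\big(\#\{x:\tau(x,x)=\tau\}\big)_\tau.$$
By (4.1), words of the same shape give outputs of the same length in every context.

*Positions.* Define the *profile* of a trace $x$ in $\alpha$ by
$$\pi(x)=\Big(\tau(x,x),\ \big(\#\{y:\tau(x,y)=\tau\}\big)_\tau\Big).$$
Let $(x,x')$ be selected. By $(\star)$, the number of completions $y'$ such that $(y,y')$ is selected and precedes $(x,x')$ has the form $\kappa_{\tau(x,y)}(\mathbf v,x')$. The position of $(x,x')$ in the output is therefore
$$1+\sum_y\kappa_{\tau(x,y)}(\mathbf v,x').$$
This position depends only on $\pi(x)$, $\mathbf v$ and $x'$. So do the label of $(x,x')$ and the fact that it is selected.

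Encode a word $w$ by the polynomial $\widehat w=\sum_jw(j)z^j$. We have just shown that the contribution of the points with trace $x$ is a polynomial $\Phi_{\pi(x),\mathbf v}$ that depends only on $\pi(x)$ and $\mathbf v$. Hence
$$\widehat{G(v\alpha v')}=\sum_\pi n_\pi(\alpha)\,\Phi_{\pi,\mathbf v},\tag{4.2}$$
where $n_\pi(\alpha)$ is the number of traces in $\alpha$ with profile $\pi$. These coefficients do not depend on the context.

*Counting.* A word of length at most $m$ has at most $M=|J|(m+1)^r$ traces. All such words together have at most $(M+1)^D$ shapes and at most $D(M+1)^D$ profiles. Choose $K$ so that $D(M+1)^{2D}\le m^K$ for all $m\ge2$.

If $|P|>m^K$, then more than $D(M+1)^D$ of the $\alpha_p$ have the same shape. Their integer vectors $(n_\pi(\alpha_p))_\pi$ are linearly dependent. Take a nontrivial dependence with integer coefficients, and keep the indices with nonzero coefficient. In every context, the corresponding outputs have the same length by (4.1), and they satisfy the relation by (4.2). ∎

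### 4.2. Proof of Theorem 1.1

There are exponentially many prefixes of length $t$, so Proposition 4.1 supplies relations between them. However, $g$ may erase most integers, and a relation between negligible blocks is useless. We must find many prefixes whose blocks are all long. The next lemma shows that no single block can be too long.

Put $S(L)=\Lambda(k^L)$. This is the total length of the $g(w)$ with $w\in\mathcal R_k$ and $|w|\le L$.

**Lemma 4.2.** *Let $g$ be polyregular, with $r$ and $J$ as in Definition 2.1. There is an integer $t_0$ such that, for all $p\in\mathcal R_k$ and $\ell\ge0$,*
$$|W_\ell(p)|\le|J|\,(|p|+1)^r\,S(\ell+t_0).$$

*Proof.* Consider the types $\tau$ that occur as $\tau(x,x)$ for a trace in some word of $\mathcal R_k$. For each of them, fix one such word $p_\tau$. Let $t_0$ be the largest of the lengths $|p_\tau|$.

Write $\lambda_\tau(u)$ for $\lambda_\tau(\mathbf v)$ when $v$ is empty and $v'=u$. The terms of (4.1) are nonnegative, so $\lambda_\tau(u)\le|g(p_\tau u)|$. It follows that
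$$\sum_{u\in\Sigma_k^\ell}\lambda_\tau(u)\le|W_\ell(p_\tau)|\le S(\ell+t_0).$$
Now apply (4.1) with $\alpha=p$ and sum over $u$. The word $p$ has $|J|(|p|+1)^r$ traces. ∎

*Proof of Theorem 1.1.* By (1.1), there is $\rho>1$ such that $S(L)\rho^{-L}$ is unbounded. This sequence therefore reaches a new maximum on an infinite set $\mathcal L$ of indices. For $L\in\mathcal L$,
$$S(L-j)\le\rho^{-j}S(L)\qquad(0\le j\le L).\tag{4.3}$$

Put $\eta=1-1/\rho$. Let $K$ and $t_0$ be given by Proposition 4.1 and Lemma 4.2. Fix $t\ge\max(2,t_0)$ so large that
$$\frac{\eta\,\rho^{\,t-t_0}}{2|J|(t+1)^r}>t^K.\tag{4.4}$$

Let $L\in\mathcal L$ with $L\ge t$, and put $\ell=L-t$. Summing over the words $p\in\mathcal R_k$ of length $t$, we obtain
$$\sum_p|W_\ell(p)|=S(L)-S(L-1)\ge\eta S(L).$$
Call $p$ *heavy* if $|W_\ell(p)|\ge\eta S(L)/(2k^t)$. There are fewer than $k^t$ words $p$, so the heavy ones contribute at least $\eta S(L)/2$ to the sum. By Lemma 4.2 and (4.3), each of them contributes at most
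$$|J|(t+1)^r\rho^{\,t_0-t}S(L).$$
By (4.4), there are thus more than $t^K$ heavy words.

Since $t$ is fixed, the same set $P$ of heavy words occurs for infinitely many $L\in\mathcal L$. Apply Proposition 4.1 with $\alpha_p=p$ and $m=t$. After reordering, it gives words $p_1<\dots<p_h$ of $P$ that satisfy condition (a) of Proposition 3.2. For these infinitely many $L$,
$$|W_\ell(p_h)|\ge\frac{\eta}{2k^t}\,S(L)\ge\frac{\eta}{2k^t}\,\Lambda([p_h]_kk^\ell).$$
This is condition (b), and the theorem follows. ∎

*Proof of Corollary 1.3.* We have $\Lambda(x)\ge x^\varepsilon-1$ for arbitrarily large $x$, so Theorem 1.1 applies. If $\xi_g$ were rational, the word $g(1)g(2)\cdots$ would be eventually periodic. It would then have a bounded number of factors of each length. Since $|g(n)|=O((\log x)^r)$ for $n<x$, the function $g$ would take only $O((\log x)^r)$ values there, a contradiction.

For a regular language $\mathcal E$, take $k=b$. Set $g(1w)=w$ for $w\in\mathcal E$, and let $g$ be empty on all other inputs. This function is polyregular and lists $\mathcal E$ in the required order. ∎

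Among the examples of the introduction, only the palindromes need an encoding. For $w\in\mathcal R_b$, let $g(10w)$ and $g(11w)$ be the palindromes of lengths $2|w|-1$ and $2|w|$ that begin with $w$. Let $g$ be empty on all other inputs.

### 4.3. Proof of Theorem 1.2

The two kinds of machine share the following property.

**Definition 4.3.** A function $T:\mathcal R_k\to A^*$ is *forgetful* if, for every $K$, there are

- an integer $m\ge2$ and a set $P\subset\mathcal R_k$ of more than $m^K$ words of the same length,
- words $\alpha_p$ of length at most $m$, for $p\in P$,
- words $v_u,v_u'$, for $u\in\Sigma_k^*$,

such that $T(pu)=v_u\,\alpha_p\,v_u'$ for all $p\in P$ and all $u$.

**Lemma 4.4.** *A function computed by an on-line Turing machine in space $o(t)$ is forgetful.*

*Proof.* Run the machine on $p\in\mathcal R_k$, with $|p|=t$, until its input head first moves past $p$. Throughout this run, the state, work tapes and work heads range over a set of $e^{o(t)}$ configurations that does not depend on $p$.

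No configuration occurs twice at the same input position, since the machine halts. The word $\alpha_p$ printed so far therefore has length at most $te^{o(t)}=e^{o(t)}$. At least $k^{t-1}e^{-o(t)}$ words $p$ end in the same configuration. For these words $T(pu)=\alpha_pv_u'$, with $v_u'$ independent of $p$. Given $K$, it suffices to take $t$ large. ∎

The next proof adapts the minimal stack height argument of [3].

**Lemma 4.5.** *The function $T$ of a deterministic pushdown transducer is forgetful.*

*Proof.* Consider pairs $(q,Y)$, where $q$ is a state and $Y$ is a nonempty stack word, not necessarily beginning with the bottom marker. Call such a pair *closed* if no $\epsilon$-move applies to it and, starting from it, every input is processed in finitely many moves without ever emptying the stack.

If $(q,Y)$ is closed, a computation from $(q,XY)$ is the computation from $(q,Y)$ with $X$ left untouched underneath. Processing an input from a closed pair leads to a closed pair.

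*Claim. There is a finite set $F$ of closed pairs such that, from any closed pair, some input leads to a configuration $(q,XY)$ with $(q,Y)\in F$.*

Start from a closed pair, and consider all configurations reachable from it, including those in the middle of a sequence of $\epsilon$-moves. Choose one of minimal height, say $(q',XZ)$ with $Z$ a letter. By minimality, no computation from $(q',Z)$ empties the stack. Performing the available $\epsilon$-moves from $(q',Z)$ therefore gives a closed pair $(q,Y)$. This pair depends only on $(q',Z)$, which has finitely many possible values. The claim follows.

For $f,f'\in F$ with $f'=(q,Y)$, write $f\xrightarrow{w}f'$ if the input $w$ leads from $f$ to some $(q,XY)$. These arrows compose, because the pairs are closed. By the claim, for each $f\in F$ and each digit $d$, some arrow leaving $f$ has a label beginning with $d$.

The configuration reached on the input $1$ is closed. By the claim, and by following arrows, we find $p_0\in\mathcal R_k$ leading to a configuration $(q,X_0Y)$, where $f=(q,Y)$ lies in a terminal strongly connected component of $F$. Every arrow leaving $f$ can then be extended back to $f$. Hence there are loops
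$$f\xrightarrow{x}f,\qquad f\xrightarrow{y}f,$$
where $x$ begins with $0$ and $y$ begins with $1$.

The words $xy$ and $yx$ are distinct and have the same length. So $P=p_0\{xy,yx\}^j$ consists of $2^j$ words of the same length. Each traversal of a loop inserts a fixed word below $Y$ and prints a fixed word. After reading $p\in P$, the machine is thus in a configuration $(q,X_pY)$ and has printed a word $o_p$, with $|X_p|+|o_p|=O(j)$.

Suppose that the input $u$ leads from $(q,Y)$ to $(q_u,Y_u)$ and prints $o_u'$. Then
$$T(pu)=\big(q_u\overleftarrow{Y_u}\big)\,\big(\overleftarrow{X_p}\,o_p\big)\,o_u'.$$
The middle factor has length $O(j)$, and the outer factors depend only on $u$. Given $K$, it suffices to take $j$ large. ∎

*Proof of Theorem 1.2.* By Lemmas 4.4 and 4.5, $T$ is forgetful. Use Definition 4.3 with the constant $K$ that Proposition 4.1 attaches to $G$. Since $g(pu)=G(v_u\alpha_pv_u')$, that proposition gives words $p_1<\dots<p_h$ satisfying condition (a) of Proposition 3.2.

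Put $e=[p_h]_k$. Then
$$\frac{|W_\ell(p_h)|}{\Lambda(ek^\ell)}=\frac{\Lambda((e+1)k^\ell)}{\Lambda(ek^\ell)}-1.$$
So (1.2), with $\theta=1+1/e$, gives condition (b). ∎

## 5. Some related models of computation

### 5.1. Tag machines

We deduce the first half of Theorem ACL from Theorem 1.1, using the classical description of morphic words by automata [16].

Let $\sigma$ be a morphism prolongable on $a$, and let $\varphi$ be a coding into $\Sigma_b$. Choose $k\ge2$ with $k\ge|\sigma(c)|$ for every letter $c$. Consider the automaton whose states are the letters and a sink, with initial state $a$. On the digit $i$, it moves from $c$ to the $(i+1)$-th letter of $\sigma(c)$, or to the sink if there is no such letter. Put $g(n)=\varphi(c)$ if $n$ leads to the letter $c$, and let $g(n)$ be empty if $n$ leads to the sink.

By induction on $\ell$, the letters reached by the inputs of length $\ell$, taken in lexicographic order, spell $\sigma^\ell(a)$. Leading zeros loop at $a$, so
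$$\varphi(\sigma^\ell(a))=\varphi(a)\,g(1)\cdots g(k^\ell-1).$$
Hence $S(\ell)=|\sigma^\ell(a)|-1$, and (1.1) says precisely that the growth is exponential. By [3], this is also Cobham's condition that the tag machine have dilation factor larger than one.

### 5.2. Linear-time enumerators

Let $g$ be computed by a two-way finite transducer, with $|g(n)|\ge c\log n$ for some $c>0$. A Turing machine can keep $n$ on a work tape, run the transducer on it, and then increment it. Each round takes $O(\log n)$ steps and prints at least $c\log n$ digits. The first $N$ digits of $\xi_g$ are therefore printed in $O(N)$ steps. Theorem 1.1 answers Problem HS negatively for all these machines.

### 5.3. Beyond the two theorems

Proposition 3.2 can also be used directly. As an example, concatenate the well-parenthesized binary words, ordered by length and then lexicographically. Thus $g(1w)=w$ for these words, and $g$ is empty otherwise.

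With $x=0011$ and $y=0101$, the prefixes $1xx,\ 1xy,\ 1yx,\ 1yy$ satisfy (a) for $\gamma=(1,-1,-1,1)$. For $\ell=2j$, each of their blocks has length $(2j+8)C_j$, where $C_j$ is the Catalan number. These blocks lie among the first $O(jC_j)$ digits, which gives (b). The argument of Corollary 1.3 shows that the number is irrational, so it is transcendental.

## 6. Concluding remarks

### 6.1. Links with repetitions and factor complexity

All the words in Theorem ACL have Diophantine exponent larger than one [3]. This means that, for some $\varepsilon>0$ and infinitely many $N$, the prefix of length $N$ contains two occurrences of a factor of length at least $\varepsilon N$.

This fails in our setting. Take $b=3$, and let $g(n)$ be the reversed binary expansion of $n$ followed by the digit $2$. A factor containing two $2$'s occurs only once. Repeated factors of the prefix of length $N$ thus have length $O(\log N)$. Moreover every binary word occurs, so there are at least $2^m$ factors of length $m$.

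Neither the repetition criterion of [2] nor the complexity bound of [1] applies to this number, which is transcendental by Corollary 1.3. Words of Champernowne type have been studied from a logical viewpoint by Bárány [4].

### 6.2. Limits of the results

The space bound in Theorem 1.2(ii) cannot be relaxed to $O(t)$. The $n$-th binary digit of an algebraic number can be computed in space $O(\log n)$ [10], and an on-line machine with that much space can first copy its input.

Removing (1.1) would cover all morphic words, by Section 5.1. In particular it would prove the transcendence of $\sum_n2^{-n^3}$, which remains open. The same number is $\xi_g$ for $g(n)=0^{3n^2-3n}1$, so it is also an obstacle to allowing outputs of exponential length in the number of input digits.

Finally, the order of composition in Theorem 1.2 matters for the proof. We do not know how to treat a polyregular function followed by a pushdown automaton. This includes pushdown automata that read the least significant digit first. The nondeterministic case also remains open.
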